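\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator\sP{P}
\DeclareMathOperator\sE{E}
\newcommand\FF{{\cal F}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]

\title{A universal approximate ``bang-bang'' principle for predicting the maximum of a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(X_t)_{0\leq t\leq T}$ be an arbitrary random walk or L\'evy process with running supremum $(M_t)$, and consider the optimal prediction problem
\begin{equation*}
L_*=\inf_{0\leq\tau\leq T}\sE[g(M_T-X_\tau)],
\end{equation*}
where $g$ is nondecreasing and concave with $g(0)=0$. Under skew-symmetry assumptions, one of the rules $\tau\equiv0$ and $\tau\equiv T$ is known to be optimal. In general neither is. We show that, with no assumption on the increments, one of them is always nearly optimal. Let $L_0$ and $L_T$ be their expected penalties. For the two classical criteria, the ratio of the selling price to the maximum price and the probability of stopping at the maximum, we prove that $\min(L_0,L_T)\leq\frac{e}{e-1}L_*$. For every concave $g$ we prove that $L_*\geq(1-1/e)(L_0^{-1}+L_T^{-1})^{-1}$. Both constants are best possible. We also show that the sharp constant in the finite-horizon prophet inequality for the positive part of a random walk is $1/e$, improving Wittmann's bound $0.317$.
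\end{abstract}

\section{Introduction and main results}

When should a stock be sold, if the aim is to come close to its highest price over a fixed period? For geometric Brownian motion, with closeness measured by the expected ratio of the selling price to the maximum price, Shiryaev, Xu and Zhou \cite{SXZ} and Du Toit and Peskir \cite{DuToit} found that the answer is of ``bang-bang'' type: sell at once, or hold until the end. Yam, Yung and Zhou \cite{YYZ} proved the same for the binomial model. They also treated the best-choice problem of stopping exactly at the maximum, which Hlynka and Sheahan \cite{Hlynka} had studied for symmetric walks. Allaart \cite{Allaart1} traced both results to the convexity of the reward. In \cite{Allaart2} he extended the principle to walks whose steps are stochastically comparable with their opposites, and to a corresponding class of L\'evy processes. Ano and Ivanov \cite{Ano} treated the price ratio for certain time-changed Brownian motions.

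Some restriction on the process is needed in such theorems. A walk that usually falls and occasionally makes a large jump upward is best stopped just after a late jump, and both trivial rules are then suboptimal. Nontrivial rules also occur for spectrally negative L\'evy processes with an exponential horizon, as Mijatovi\'c, Pistorius and Mata \cite{MPM} have recently shown. One is left with the question of how much of the advice to sell at once or hold until the end is independent of the model. This paper shows that the advice is sound for \emph{every} random walk and \emph{every} L\'evy process, up to a universal constant factor. For the two classical criteria the smallest such factor is $e/(e-1)\approx1.58$.

We now state the results. Let $\xi,\xi_1,\xi_2,\dots$ be independent and identically distributed real random variables. No moments are assumed, and atoms are allowed. Put $S_0=0$, $S_n=\xi_1+\dots+\xi_n$ and $M_n=\max\{S_0,\dots,S_n\}$, and fix a horizon $N\geq1$. Stopping times refer to any filtration $\{\FF_n\}$ to which the walk is adapted and such that $\xi_{n+1}$ is independent of $\FF_n$, so randomized rules are included.

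A \emph{penalty function} is a nondecreasing concave function $g:[0,\infty)\to[0,\infty)$ with $g(0)=0$. It may jump at $0$. The convex rewards $f$ of \cite{Allaart1,Allaart2} correspond to the penalties $g=f(0)-f$. Define
\begin{equation*}
L(\tau):=\sE[g(M_N-S_\tau)],\qquad L_*:=\inf_{0\leq\tau\leq N}L(\tau),
\end{equation*}
and let $L_0:=L(0)$ and $L_N:=L(N)$ be the expected penalties of the two trivial rules. Throughout the paper,
\begin{equation*}
\kappa:=1-1/e.
\end{equation*}

If the stock price is $e^{\sigma S_n}$ and $g(x)=1-e^{-\sigma x}$, then $L(\tau)$ is the expected fraction of the maximum price that the seller forgoes. If $g(x)=\mathbf 1_{\{x>0\}}$, then $L(\tau)$ is the probability of missing the maximum. Our first theorem concerns these two problems.

\begin{theorem}\label{thm:main}
Let $g(x)=1-e^{-\sigma x}$ with $\sigma>0$, or let $g(x)=\mathbf 1_{\{x>0\}}$. Then for every step distribution and every horizon,
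\begin{equation*}
\min(L_0,L_N)\leq\frac{e}{e-1}\,L_*.
\end{equation*}
\end{theorem}

Thus an investor who knows the model and watches the price throughout can remove at most a fraction $1/e$ of the shortfall left by the better trivial rule. The next theorem covers all penalty functions. We use the conventions $1/0=\infty$ and $1/\infty=0$.

\begin{theorem}\label{thm:general}
Let $g$ be any penalty function, and let the step distribution be arbitrary.

(i) For every $N$,
\begin{equation*}
L_*\geq\kappa\Big(\frac1{L_0}+\frac1{L_N}\Big)^{-1}.
\end{equation*}
In particular, $\min(L_0,L_N)\leq\frac{2e}{e-1}L_*$.

(ii) If $g$ is bounded, then $L_*\geq\kappa\,(L_0+L_N-\sup g)$ for every $N$.

(iii) As $N\to\infty$, we have $\liminf L_*\geq\kappa\lim\min(L_0,L_N)$.
\end{theorem}

Part (ii) is a $1/e$ law for rewards. If $f\geq0$ is nonincreasing and convex with $f(0)=1$, it gives
\begin{equation*}
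\sup_{\tau\leq N}\sE[f(M_N-S_\tau)]\leq\frac1e+\kappa\big(\sE[f(M_N)]+\sE[f(M_N-S_N)]\big).
\end{equation*}
So when both trivial rules earn almost nothing, no rule earns much more than $1/e$. Part (iii) extends the constant of Theorem \ref{thm:main} to every penalty function for long horizons, provided $\min(L_0,L_N)$ stays bounded.

\begin{theorem}\label{thm:sharp}
The constant $e/(e-1)$ in Theorem \ref{thm:main} is best possible for each of the penalties listed there. The constant $\kappa$ is best possible in Theorem \ref{thm:general}(i). It is best possible in (ii) and (iii) for each fixed bounded penalty $g\not\equiv0$.
\end{theorem}

One question is not settled here. The least $C$ such that $\min(L_0,L_N)\leq CL_*$ for all penalty functions, all walks and all finite horizons lies between $e/(e-1)$ and $2e/(e-1)$. We conjecture that it equals $e/(e-1)$. Without concavity there is no such constant, as an example from \cite{Allaart1} shows.

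\begin{example}
{\rm
Let $\sP(\xi=1)=p=1-\sP(\xi=-1)$ with $0<p<1$, let $N=2$, and take $g(x)=\mathbf 1_{\{x\geq2\}}$. Then $L_0=p^2$ and $L_N=(1-p)^2$, whereas $L(1)=0$.
}
\end{example}

The results above limit what can be gained by watching the walk. There is a counterpart in the opposite direction. Take the linear penalty, and allow the stopper to fall back on the initial value, so that he receives $S_\tau^+$. Then he can always reduce the penalty $\sE[M_N]$ of stopping at once to $\kappa\sE[M_N]$ or less.

\begin{theorem}\label{thm:prophet}
For every step distribution and every horizon,
\begin{equation*}
\sup_{0\leq\tau\leq N}\sE[S_\tau^+]\geq\frac1e\sE[M_N],
\end{equation*}
and the constant $1/e$ is best possible.
\end{theorem}

For an infinite horizon and negative drift this prophet inequality goes back to Darling, Liggett and Taylor \cite{DLT}. Kleer, van Leeuwaarden and Noordenbos \cite{Kleer} record the finite-horizon case as open, the best known constant being $0.317$, due to Wittmann \cite{Wittmann}.

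\bigskip
Next, let $(X_t)_{t\geq0}$ be a real L\'evy process with right-continuous paths and $X_0=0$. Suppose it is adapted to a filtration $(\FF_t)$ such that $X_t-X_s$ is independent of $\FF_s$ for $s\leq t$. Put $M_t=\sup_{s\leq t}X_s$, and for a horizon $T>0$ define $L(\tau)$, $L_*$, $L_0$ and $L_T$ as before.

\begin{theorem}\label{thm:Levy}
Theorems \ref{thm:main} and \ref{thm:general}, and the inequality of Theorem \ref{thm:prophet}, hold for every L\'evy process, with $X$ and $T$ in place of $S$ and $N$. Theorem \ref{thm:sharp} also holds within the class of L\'evy processes.
\end{theorem}

Theorems \ref{thm:main}--\ref{thm:prophet} are proved in Section \ref{sec:walk}, and Theorem \ref{thm:Levy} in Section \ref{sec:Levy}. The reduction to the drawdown process and the use of time reversal are taken from \cite{DuToit,Allaart1}. The cyclic shifts in Lemma \ref{lem:fixed} are a classical device (see \cite{Spitzer}), and the extremal example for Theorem \ref{thm:sharp} imitates the last-success problem (see \cite{Bruss}). The factor $e/(e-1)$ is also known as the gap between adaptive and nonadaptive policies in stochastic submodular maximization \cite{AN}, though we use no result from that theory. The main new steps are Lemma \ref{lem:key}, which compares an arbitrary stopping time with fixed dates, and Lemma \ref{lem:ends}, which compares fixed dates with the two ends of the interval. Neither requires a coupling of the walk with its opposite, which is where skew symmetry enters in \cite{Allaart2}.

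\section{The maximum of a random walk}\label{sec:walk}

For $0\leq n\leq N$, put
\begin{equation*}
Z_n:=M_n-S_n,\qquad H_n:=\max_{n\leq k\leq N}S_k,\qquad R_n:=H_n-S_n,\qquad C_n:=M_N-H_n.
\end{equation*}
Then
\begin{equation}\label{eq:split}
M_N-S_n=Z_n\vee R_n=C_n+R_n,\qquad C_n=(Z_n-R_n)^+.
\end{equation}
Here $C_n$ is the part of the distance to the maximum that is lost for good at time $n$, and $R_n$ is the rise still to come. The sequence $C_n$ is nondecreasing, with $C_0=0$ and $C_N=Z_N$. The variable $R_n$ is independent of $\FF_n$ and has the law of $M_{N-n}$. By time reversal, $Z_n$ has the law of $\max_{0\leq k\leq n}(-S_k)$.

For a bounded penalty function $g$, write
\begin{equation*}
m_k:=\sE[g(M_k)],\qquad \Phi_r:=\sE[g(C_r)],\qquad \Lambda_r:=\Phi_r+m_{N-r}.
\end{equation*}
Penalty functions are subadditive, so \eqref{eq:split} gives
\begin{equation}\label{eq:Lambda}
\Lambda_r\geq L(r),\qquad \Lambda_0=L_0,\qquad \Lambda_N=L_N.
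\end{equation}

We will use Harris's inequality \cite{Harris,EPW}: two bounded, coordinatewise nondecreasing functions of finitely many independent real random variables have nonnegative covariance.

\begin{lemma}\label{lem:key}
Let $g(x)=1-e^{-x}$ or $g(x)=x\wedge1$. Let $0<c\leq1$, and let $b_0,\dots,b_N\geq0$ be such that $\Lambda_r+b_r\geq c$ for all $r$. Then every stopping time $\tau\leq N$ satisfies
\begin{equation*}
L(\tau)+\sE[b_\tau]\geq\kappa c.
\end{equation*}
\end{lemma}

\begin{proof}
We will find numbers $\mu_r\in[0,\sP(\tau=r)]$ and $q$ such that, with $p_r:=1-\sum_{s<r}\mu_s$,
\begin{gather}
q\geq p_{N+1},\qquad L(\tau)\geq q+\sum_{r=0}^N\mu_rm_{N-r},\label{eq:A}\\
q\geq p_r\Phi_r\qquad(0\leq r\leq N).\label{eq:B}
\end{gather}
Let us first see that this suffices. If $q\geq c$, the claim follows from \eqref{eq:A}, so let $q<c$. For $p\in(p_{r+1},p_r]$, inequality \eqref{eq:B} gives
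\begin{equation*}
m_{N-r}+b_r\geq(c-\Phi_r)^+\geq(c-q/p)^+.
\end{equation*}
The intervals $(p_{r+1},p_r]$ are disjoint and have lengths $\mu_r$. They cover $(q/c,1]$, because $p_{N+1}\leq q\leq q/c$. Hence
\begin{align*}
L(\tau)+\sE[b_\tau]&\geq q+\sum_{r=0}^N\mu_r(m_{N-r}+b_r)\\
&\geq q+\int_{q/c}^1\Big(c-\frac qp\Big)dp=c-q\log\frac cq\geq\kappa c.
\end{align*}
The last step uses $x\log(1/x)\leq1/e$, the left side being $0$ at $x=0$.

It remains to construct $\mu_r$ and $q$. For $s<r$ we have
\begin{equation}\label{eq:increment}
C_r=C_s+(H_s-H_r),\qquad H_s-H_r=\Big(\max_{s\leq j<r}\ \min_{r\leq k\leq N}(S_j-S_k)\Big)^+.
\end{equation}
So $H_s-H_r$ is a nonincreasing function of $\xi_{s+1},\dots,\xi_N$, and it is at most $C_r$.

\medskip
(a) Let $g(x)=1-e^{-x}$. Put $\mu_r:=\sE[e^{-C_r};\tau=r]$ and $q:=p_{N+1}$. Given $\FF_r$, the variable $e^{-C_r}=e^{-(Z_r-R_r)^+}$ is a nondecreasing function of $R_r$, while $e^{-R_r}$ is a decreasing one. By Harris's inequality,
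\begin{equation*}
1-L(\tau)=\sum_r\sE[e^{-C_r}e^{-R_r};\tau=r]\leq\sum_r\mu_r(1-m_{N-r}),
\end{equation*}
which is \eqref{eq:A}.

Now fix $r$, and let $s<r$. Given $\FF_s$, both $e^{-C_s}$ and $e^{-(H_s-H_r)}$ are nondecreasing functions of $\xi_{s+1},\dots,\xi_N$. By \eqref{eq:increment} and Harris's inequality,
\begin{equation*}
\sE[e^{-C_r};\tau=s]\geq\mu_s\sE[e^{-(H_s-H_r)}]\geq\mu_s(1-\Phi_r).
\end{equation*}
For $s\geq r$ we have $C_r\leq C_s$, and so $\sE[e^{-C_r};\tau=s]\geq\mu_s$. Summing over all $s$ gives
\begin{equation*}
1-\Phi_r\geq(1-p_r)(1-\Phi_r)+(p_r-q),
\end{equation*}
which is \eqref{eq:B}.

\medskip
(b) Let $g(x)=x\wedge1$. Put $Y:=1$ if $Z_\tau\geq1$, and $Y:=C_\tau$ otherwise. Put $\mu_r:=\sP(\tau=r,\,Z_r<1)$ and $q:=\sE[Y]$. Then $q\geq\sP(Z_\tau\geq1)=p_{N+1}$. By \eqref{eq:split},
\begin{equation*}
g(M_N-S_\tau)=Y+g(R_\tau)\mathbf 1_{\{Z_\tau<1\}}.
\end{equation*}
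Indeed, both sides equal $1$ if $Z_\tau\geq1$. Otherwise both equal $Z_\tau$ if $R_\tau\leq Z_\tau$, and both equal $g(R_\tau)$ if $R_\tau>Z_\tau$. Taking expectations gives \eqref{eq:A}.

Next, $g(C_r)\leq Y$ if $Z_\tau\geq1$ or $\tau\geq r$. In the remaining case we apply \eqref{eq:increment} and subadditivity. Thus
\begin{equation*}
g(C_r)\leq Y+\sum_{s<r}g(H_s-H_r)\mathbf 1_{\{\tau=s,\,Z_s<1\}}.
\end{equation*}
Since $H_s-H_r$ is independent of $\FF_s$ and at most $C_r$, we obtain $\Phi_r\leq q+(1-p_r)\Phi_r$, which is \eqref{eq:B}.
\end{proof}

The proof did not use that the steps have the same law: one may read $\sE[g(R_r)]$ for $m_{N-r}$ throughout. So for these two penalties and any independent steps, the best fixed date is within a factor $e/(e-1)$ of optimal. Identical distribution is what allows us to move that date to an end of the interval.

\begin{lemma}\label{lem:ends}
Let $g(x)=1-e^{-x}$. Then $\Lambda_r\geq\min(\Lambda_0,\Lambda_N)$ for $0\leq r\leq N$.
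\end{lemma}

\begin{proof}
Put $u_k:=\sE[e^{-Z_k}]$ and $v_k:=\sE[e^{-M_k}]$. Both sequences are positive and nonincreasing. With $\xi$ independent of the walk, and $x^-:=\max(-x,0)$, let
\begin{equation*}
n_k:=\sE\big[g\big((M_{k-1}+\xi)^-\big)\big],\qquad k\geq1.
\end{equation*}

We first compute the increments of $\Lambda$. For $0\leq j<N$, the variable
\begin{equation*}
D:=C_{j+1}-C_j=(\xi_{j+1}+R_{j+1})^-
\end{equation*}
is independent of $Z_j$. On $\{D>0\}$ we have $H_j=S_j$, and hence $C_j=Z_j$. Therefore $g(C_{j+1})-g(C_j)=e^{-Z_j}g(D)$, and
\begin{equation}\label{eq:step}
\Lambda_{j+1}-\Lambda_j=u_jn_k-(m_k-m_{k-1}),\qquad k=N-j.
\end{equation}
Fix $0<r<N$, and put $t:=N-r$, $\theta:=u_r\in(0,1]$ and
\begin{equation*}
d_k:=\theta n_k-(m_k-m_{k-1}).
\end{equation*}
Since $u_j\leq\theta$ for $j\geq r$ and $u_j\geq\theta$ for $j<r$, \eqref{eq:step} implies
\begin{equation*}
\Lambda_N-\Lambda_r\leq\sum_{k=1}^td_k,\qquad \Lambda_r-\Lambda_0\geq\sum_{k=t+1}^Nd_k.
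\end{equation*}
It is therefore enough to prove that
\begin{equation}\label{eq:sign}
\sum_{k=1}^td_k>0\quad\Longrightarrow\quad d_k>0\ \mbox{ for all }k>t.
\end{equation}

As $M_{k+1}$ has the law of $(M_k+\xi)^+$, we can write $d_{k+1}=\sE[e^{-M_k}\chi(M_k)]$, where
\begin{equation*}
\chi(x):=\sE\Big[e^x\Big(\theta\big(1-e^{-(x+\xi)^-}\big)+e^{-(x+\xi)^+}\Big)\Big]-1,\qquad x\geq0.
\end{equation*}
Note that $|\chi(x)|\leq2e^x$. We claim that $\chi$ is nondecreasing. For fixed $\xi$, the expression inside the expectation is continuous in $x$. For $x\geq-\xi$ it equals the constant $e^{-\xi}$. For $x<-\xi$ it equals $(1+\theta)e^x-\theta e^{2x+\xi}$, whose derivative is
\begin{equation*}
e^x(1+\theta-2\theta e^{x+\xi})\geq e^x(1-\theta)\geq0.
\end{equation*}
This proves the claim. Define the finite numbers
\begin{equation*}
w_0:=\chi(0),\qquad w_j:=\sE\big[e^{-M_j}\big(\chi(M_j)-\chi(M_{j-1})\big)\big]\geq0\quad(j\geq1).
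\end{equation*}
The partial sums $W_k:=w_0+\dots+w_k$ are then nondecreasing.

On $\{M_j>M_{j-1}\}$ we have $S_j=M_j$, so that $M_k=M_j+\max_{j\leq i\leq k}(S_i-S_j)$ for $k\geq j$. The last term is independent of $\FF_j$ and has the law of $M_{k-j}$. Writing $\chi(M_k)$ as $\chi(0)$ plus the sum of its increments, we obtain
\begin{equation*}
d_{k+1}=\sum_{j=0}^kw_jv_{k-j}.
\end{equation*}
Since $v_{k-j}\geq v_k$, and $w_j\geq0$ for $j\geq1$, it follows that $d_{k+1}\geq W_kv_k$. On the other hand,
\begin{equation*}
\sum_{k=1}^td_k=\sum_{i=0}^{t-1}v_iW_{t-1-i}\leq W_{t-1}\sum_{i=0}^{t-1}v_i.
\end{equation*}
If the left side is positive, then $W_{t-1}>0$, and so $d_{k+1}\geq W_kv_k>0$ for all $k\geq t$. This is \eqref{eq:sign}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g(x)=1-e^{-x}$, and put $c:=\min(L_0,L_N)$. We may assume that $c>0$. By \eqref{eq:Lambda} and Lemma \ref{lem:ends}, Lemma \ref{lem:key} applies with $b_r\equiv0$. Hence
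\begin{equation}\label{eq:main}
L(\tau)\geq\kappa\min(L_0,L_N)
\end{equation}
for every $\tau$. Replacing $S_n$ by $\sigma S_n$ gives \eqref{eq:main} for $g(x)=1-e^{-\sigma x}$. As $\sigma\to\infty$ these functions increase to $\mathbf 1_{\{x>0\}}$, and monotone convergence gives \eqref{eq:main} for that penalty too.
\end{proof}

A general penalty function is built from the functions $x\wedge a$. For these we need estimates at fixed dates that are linear in $g$.

\begin{lemma}\label{lem:fixed}
Let $g(x)=x\wedge1$ and $0\leq r\leq N$.

(i) We have $m_r\geq\frac rNL_0$ and $L(r)\geq\frac rNL_N$.

(ii) We have $L(r)\geq L_0+L_N-1$.
\end{lemma}

\begin{proof}
(i) If $M_k>M_{k-1}$, then $M_k=S_k>0$. So by concavity,
\begin{equation}\label{eq:concave}
g(M_k)-g(M_{k-1})\leq(M_k-M_{k-1})\frac{g(S_k)}{S_k}\mathbf 1_{\{S_k>0\}}.
\end{equation}
Suppose $S_k>0$. Repeat the steps $\xi_1,\dots,\xi_k$ periodically to obtain a path $(\tilde S_j)_{j\in\mathbb Z}$ with $\tilde S_{j+k}=\tilde S_j+S_k$, and put
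\begin{equation*}
\tilde M_j:=\max_{i\leq j}\tilde S_i=\max_{j-k<i\leq j}\tilde S_i.
\end{equation*}
For the cyclic shift of the steps that ends with $\xi_j$, the quantity $M_k-M_{k-1}$ takes the value $(\tilde S_j-\tilde M_{j-1})^+=\tilde M_j-\tilde M_{j-1}$. These values add up, over $j=1,\dots,k$, to $\tilde M_k-\tilde M_0=S_k$. Cyclic shifts preserve both the law of the steps and their sum. Averaging \eqref{eq:concave} over the shifts therefore gives
\begin{equation*}
k(m_k-m_{k-1})\leq\sE[g(S_k^+)]\leq m_k.
\end{equation*}
Thus $m_k/k$ is nonincreasing, which proves the first inequality. Applied to the walk $-S_n$, that inequality gives $\sE[g(Z_r)]\geq\frac rNL_N$. The second inequality follows, since $M_N-S_r\geq Z_r$.

(ii) Fix $y\geq0$, and put $t:=N-r$, $U_k:=\sP(Z_k\leq y)$ and $V_k:=\sP(M_k\leq y)$. Let $\rho$ be the first time the walk exceeds $y$, and let $t<j\leq N$. If $\rho=j$ and $\max_{j\leq i\leq N}(S_i-S_N)\leq y$, then $Z_N\leq y$. The second condition is independent of the first and has probability $U_{N-j}\geq U_r$. Summing over $j$ gives $(V_t-V_N)U_r\leq U_N$. Hence, by \eqref{eq:split},
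\begin{equation*}
\sP(M_N-S_r\leq y)=U_rV_t\leq V_N+U_N.
\end{equation*}
Integrating over $0\leq y\leq1$ yields $1-L(r)\leq(1-L_0)+(1-L_N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix a stopping time $\tau\leq N$, and put $y:=\sE[N-\tau]/N$. We claim that for every penalty function, with $0\cdot\infty=0$,
\begin{gather}
L(\tau)\geq yL_0,\qquad L(\tau)\geq(\kappa-y)^+L_N,\label{eq:linear1}\\
L(\tau)+\kappa\sup g\geq\kappa(L_0+L_N).\label{eq:linear2}
\end{gather}

First let $g(x)=x\wedge1$. By Lemma \ref{lem:fixed}(i),
\begin{equation*}
L(\tau)\geq\sE[g(R_\tau)]=\sE[m_{N-\tau}]\geq yL_0.
\end{equation*}
By \eqref{eq:Lambda} and Lemma \ref{lem:fixed}(i), Lemma \ref{lem:key} applies with $c=L_N$ and $b_r=(1-r/N)L_N$. This gives the second inequality in \eqref{eq:linear1}. By Lemma \ref{lem:fixed}(ii), it also applies with $c=L_0+L_N-1$ and $b_r\equiv0$, which gives \eqref{eq:linear2}. (In either case there is nothing to prove if $c\leq0$.)

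By scaling, the three inequalities hold for $g(x)=x\wedge a$ with any $a>0$. Their coefficients do not depend on $a$, so they hold for finite nonnegative combinations of these functions. For general $g$, let $g_n$ interpolate $g$ linearly at the points $j2^{-n}$, $0\leq j\leq n2^n$, and be constant on $[n,\infty)$. Then $g_n$ is such a combination, and $g_n\uparrow g$ pointwise. The claim follows by monotone convergence.

(i) We may assume that $L_0,L_N>0$ and $L(\tau)<\infty$. By \eqref{eq:linear1},
\begin{equation*}
\frac{L(\tau)}{L_0}+\frac{L(\tau)}{L_N}\geq y+(\kappa-y)^+\geq\kappa.
\end{equation*}

(ii) This is \eqref{eq:linear2}.

(iii) Put $A:=\sup_nS_n$, $B:=\sup_n(-S_n)$ and $g(\infty):=\sup g$. As $N\to\infty$, we have $L_0\uparrow\sE[g(A)]$ and $L_N\uparrow\sE[g(B)]$. The case $\xi\equiv0$ is trivial. In every other case, one of $A$ and $B$ is almost surely infinite \cite[Section XII.2]{Feller}. Say it is $A$; the argument for $B$ is the same. For $K>0$ we have $\sE[g(M_N)\wedge K]\to\sup(g\wedge K)$. So part (ii), applied to the smaller penalty $g\wedge K$, gives
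\begin{equation*}
\liminf_{N\to\infty}L_*\geq\kappa\sE[g(B)\wedge K].
\end{equation*}
Letting $K\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $k\geq2$ and $b\geq k$ be integers, let $K>0$, and take
\begin{equation*}
\sP(\xi=bK)=1/k,\qquad \sP(\xi=-K)=1-1/k.
\end{equation*}
This walk has positive drift. Let $Y$ be distributed as $\sup_n(-S_n)$ for the walk with $b=k$ and $K=1$. Then $\sE[Y]<\infty$, because that walk has bounded steps and positive drift. For all $n$, $K$ and $b\geq k$, the variable $Z_n/K$ is stochastically dominated by $Y$.

For $N\geq k$, let $\tau$ be the time of the first upward step among the last $k$ steps, with $\tau=N$ if there is none. Exactly one of these $k$ steps is upward with probability $(1-1/k)^{k-1}\geq1/e$. If this happens and $Z_{N-k}\leq(b-k)K$, then $S_\tau=M_N$. Hence
\begin{equation}\label{eq:miss}
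\sP(S_\tau<M_N)\leq1-e^{-1}\sP(Y\leq b-k).
\end{equation}

Let $g$ be a bounded penalty function, normalized so that $\sup g=1$. Then $L_*$ is at most the right side of \eqref{eq:miss}. Moreover $L_N\geq(1-1/k)g(K)$, and $L_0\to1$ as $N\to\infty$. Given $\delta>0$, choose $k$ large, and then $b$ and $K$ large. For all large $N$ we get
\begin{equation*}
L_*\leq\kappa+\delta,\qquad \min(L_0,L_N)\geq1-\delta.
\end{equation*}
This proves sharpness in Theorem \ref{thm:main} and in Theorem \ref{thm:general}(ii) and (iii).

For Theorem \ref{thm:general}(i), keep the same walk and take the penalty $g(x)+\eps x$. Since $M_N-S_\tau\leq Z_{N-k}+kbK$, the extra term adds at most $\eps K(\sE[Y]+kb)$ to $L(\tau)$. For small $\eps$ this is less than $\delta$, uniformly in $N$. We still have $L_N\geq1-\delta$, but now $L_0\geq\eps\sE[M_N]\to\infty$. Hence $\limsup_{N\to\infty}L_*(L_0^{-1}+L_N^{-1})\leq(\kappa+2\delta)/(1-\delta)$.
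\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prophet}]
If $\sE[\xi^+]=\infty$, take $\tau\equiv1$. Otherwise the numbers $a_n:=\sE[M_n]$ are finite and nondecreasing. Given a horizon $n$ and an initial value $x\geq0$, consider the following rule. Stop at the first time $j$ such that $x+S_j\geq a_{n-j}$ and either $j=0$ or $S_j>M_{j-1}$. If there is no such time, stop at $n$. Let $V_n(x)$ be the expectation of $(x+S_\tau)^+$ under this rule. For $x,a\geq0$, put
\begin{equation*}
\psi(x,a):=\max_{0\leq\theta\leq1}e^{\theta-1}\big(x+(1-\theta)a\big).
\end{equation*}
If $x<a$, the maximum is attained at $\theta=x/a$. If $x\geq a$, it equals $x$. We show by induction on $n$ that
\begin{equation*}
V_n(x)\geq\psi(x,a_n)\qquad\mbox{for all }x\geq0.
\end{equation*}
Since $\psi(0,a_N)=a_N/e$, this will prove the inequality.

If $x\geq a_n$, both sides equal $x$. This covers $n=0$. So let $x<a_n$, and put $\theta:=x/a_n$. Let $\rho$ be the first time the walk is positive, and put $p:=\sP(\rho\leq n)$ and $h:=\sE[S_\rho;\rho\leq n]$. By the strong Markov property,
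\begin{equation*}
a_n=h+\sE[a_{n-\rho};\rho\leq n]\leq h+pa_n.
\end{equation*}
Hence $\theta h\geq(1-p)x$. The strong Markov property and the induction hypothesis now give
\begin{align*}
V_n(x)&\geq\sE[V_{n-\rho}(x+S_\rho);\rho\leq n]\\
&\geq e^{\theta-1}\sE[x+S_\rho+(1-\theta)a_{n-\rho};\rho\leq n]\\
&=e^{\theta-1}\big(px+\theta h+(1-\theta)a_n\big)\\
&\geq e^{\theta-1}\big(x+(1-\theta)a_n\big)=\psi(x,a_n).
\end{align*}

For sharpness we use a two-point walk of the kind considered in \cite{Kleer}. Let $\xi=1$ with probability $s:=1-1/k$, and $\xi=-N$ otherwise. After a downward step the walk is never positive again before time $N$. So no rule earns more than $\max_jjs^j=(k-1)s^{k-1}$, whereas $\sE[M_N]\to k-1$ as $N\to\infty$. Finally, $s^{k-1}\to1/e$ as $k\to\infty$.
\end{proof}

\section{The maximum of a L\'evy process}\label{sec:Levy}

The constants in Section \ref{sec:walk} depend on neither the step distribution nor the number of steps. This lets us pass to continuous time without any condition on the small jumps.

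\begin{proof}[Proof of Theorem \ref{thm:Levy}]
a) \emph{The inequalities.} Fix a stopping time $\tau\leq T$. For $N=2^n$, the sequence $S_j:=X_{jT/N}$ is a random walk with respect to $\{\FF_{jT/N}\}$, and $\tau_n:=\lceil N\tau/T\rceil$ is a stopping time for this filtration. By right-continuity,
\begin{equation*}
\max_{j\leq N}S_j\uparrow M_T\qquad\mbox{and}\qquad S_{\tau_n}\to X_\tau
\end{equation*}
almost surely as $n\to\infty$. Also $\sE[N-\tau_n]/N\to y:=\sE[T-\tau]/T$.

If $g$ is bounded and continuous, the expected penalties of the rules $0$, $N$ and $\tau_n$ therefore converge to $L_0$, $L_T$ and $L(\tau)$. So \eqref{eq:main} holds for $X$ when $g(x)=1-e^{-\sigma x}$, and \eqref{eq:linear1} and \eqref{eq:linear2} hold for $X$ when $g$ is bounded and continuous. The monotone approximations used in Section \ref{sec:walk} extend the former to $\mathbf 1_{\{x>0\}}$, and the latter to all penalty functions. This gives Theorem \ref{thm:main} and Theorem \ref{thm:general}(i) and (ii) for $X$.

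The proof of Theorem \ref{thm:general}(iii) is unchanged. Indeed, $M_T-X_T$ has the law of $\sup_{t\leq T}(-X_t)$, and unless $X\equiv0$, the walk $X_0,X_1,X_2,\dots$ is almost surely unbounded above or almost surely unbounded below.

For the prophet inequality, note that every stopping rule for the sampled walk is a stopping rule for $X$. Hence $\sup_\tau\sE[X_\tau^+]\geq e^{-1}\sE[\max_{j\leq N}S_j]$, and we let $n\to\infty$.

\medskip
b) \emph{Sharpness.} Let $(\Pi_t)$ be a Poisson process of rate one, and put $X_t:=K(b\Pi_t-t)$ with $b\geq2$ and $K>0$. For every $t$, the variable $(M_t-X_t)/K$ is stochastically dominated by $Y:=\sup_s(s-2\Pi_s)$, which has finite mean. For $T\geq1$, let $\tau$ be the first jump time in $(T-1,T]$, with $\tau=T$ if there is none. As in \eqref{eq:miss},
\begin{equation*}
\sP(X_\tau<M_T)\leq1-e^{-1}\sP(Y\leq b-1).
\end{equation*}
Also $\sE[M_T-X_\tau]\leq K(\sE[Y]+1+b)$, uniformly in $T$.

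Let $\sup g=1$. The time elapsed at $T$ since the last jump (or since time $0$, if there is no jump) has the law of $\eta\wedge T$, where $\eta$ is standard exponential. So $L_T\geq\sE[g(K(\eta\wedge1))]$, which tends to $1$ as $K\to\infty$. Since $X$ drifts to $+\infty$, we have $L_0\to1$ and $\sE[M_T]\to\infty$ as $T\to\infty$. Choosing first $b$ and $K$ large and then $T$ large, we conclude as in the proof of Theorem \ref{thm:sharp}.
\end{proof}

\end{document}
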